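\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}

\title{Exact teleportation using squeezed single photons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that one squeezed single photon and one squeezed vacuum, both finitely squeezed, can teleport a coherent state qubit of any amplitude with fidelity exactly one. The scheme uses passive optics and a photon counter whose local oscillator is switched after every click. It yields an exact cat state resource with a failure probability $O(e^{-3r})$, where $r$ is the squeezing parameter. Exactness requires an ideal limit of infinitely many clicks, and we prove that this cannot be avoided. In a simplified experiment with finitely many clicks, the infidelity falls faster than exponentially in their number while the success probability tends to a positive constant.
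\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In coherent state quantum computing (CSQC), a qubit is a superposition $\mu\ket{\alpha}+\nu\ket{{-}\alpha}$ of two coherent states, and gates are built from teleportation circuits \cite{Ralph2003,Lund2008}. The basic teleporter \cite{Enk2001,Jeong2001} needs two beamsplitters and two photon counters. It has unit fidelity whenever it succeeds, and it succeeds more than half of the time. It consumes one cat state, $\ket{\beta}-\ket{{-}\beta}$ with $\beta=\sqrt2\alpha$.

Cat states can be made by coupling light to an atom \cite{Hacker2019}, but linear optics has so far supplied only approximations. Bra\'nczyk and Ralph \cite{Branczyk2008} studied a simple one, the squeezed single photon. They found numerically that it gives teleportation and entanglement swapping fidelities above $0.99$ for $\beta\lessapprox1.2$, and that the fidelity declines as the amplitude grows. The same resource was later used to teleport and amplify coherent states in the laboratory \cite{Neergaard2013}.

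Better approximations follow from detecting more photons \cite{Dakna1997,Nielsen2007,Thekkadath2020,Takase2021,Winnel2024}. Luo and Mahmoodian \cite{Luo2024} reach cat fidelities of $0.99$ with probability $0.66$ for $\beta^2\le4.3$. Conrad \emph{et al.} \cite{Conrad2026} optimise the trade-off between fidelity and probability under squeezing constraints. Yung \emph{et al.} \cite{Yung2026} use repeated in-line squeezing to grow cats almost deterministically, with infidelity about $0.03/n$ after $n$ detected photons. One can also use continuous variable teleporters \cite{Braunstein1998,Andersen2013}, which become exact as the squeezing or the number of single photons diverges. None of these routes gives exact teleportation with finite quantum resources, as we will prove.

In this paper we obtain unit fidelity at every amplitude. The only nonclassical resources are a squeezed single photon $\hat S_r\ket1$ and a squeezed vacuum $\hat S_{-r'}\ket0$. For any $r,r'>0$, passive optics with feedback converts them into an exact cat state of prescribed amplitude $\beta$ and known parity, with positive probability. The conversion can be made to fail with probability at most
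\begin{equation}\label{eq:main}
\epsilon=C\left(\frac{1+\beta^2}{\tanh r'\,\sinh^2 r}\right)^{3/2},
\end{equation}
where $C$ is an absolute constant. Squeezing $e^{2r}$ of order $1+\alpha^2$ therefore suffices at fixed $r'$, and no passive scheme has a better scaling. Like ideal homodyne detection, the exact scheme is a limit in which the local oscillator and the number of clicks are unbounded. The quantum resource stays fixed in this limit and the success probability does not vanish. To our knowledge, this is the first linear optical scheme to make exact cat states from finitely squeezed light.

Several ingredients are known. Displaced photon addition or subtraction builds a polynomial one root at a time \cite{Dakna1999,Fiurasek2005}, and displaced counting on an idler beam prepares its partner \cite{Bimbard2010}. A weak subtraction can be repeated until it succeeds \cite{Marek2018}. Continuous counting with a switched local oscillator is the apparatus of Dolinar \cite{Dolinar1973}, which can make projective measurements on a two-dimensional subspace \cite{Takeoka2005}. Our new step is to run this apparatus through an infinite product, and to show that the result is a measurement on the whole Fock space with non-zero success probability.

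Section \ref{sec:tele} reviews the teleporter, and section \ref{sec:approx} shows why the usual resources cannot make it exact. Section \ref{sec:res} gives our scheme and derives equation (\ref{eq:main}). Section \ref{sec:exp} proposes a simpler experiment, section \ref{sec:error} treats finitely many clicks and inefficient detection, and section \ref{sec:disc} discusses the results.

\section{Teleportation}\label{sec:tele}

We take $\alpha>0$, $\beta=\sqrt2\alpha$ and $q=e^{-2\alpha^2}$. The even and odd cat states are $N_\pm(\ket\beta\pm\ket{{-}\beta})$, with $N_\pm^{-2}=2(1\pm q^2)$.

A balanced beamsplitter shares the cat between Alice and Bob. Alice mixes her half with the normalised input $\mu\ket\alpha+\nu\ket{{-}\alpha}$ on a second balanced beamsplitter, which gives
\begin{align}
N_\pm\big[&\mu\big(\ket{\beta,0,\alpha}\pm\ket{0,\beta,{-}\alpha}\big)\nonumber\\
+{}&\nu\big(\ket{0,{-}\beta,\alpha}\pm\ket{{-}\beta,0,{-}\alpha}\big)\big].
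\end{align}
She counts photons in the first two modes. The result $(n,0)$ with $n\ge1$ leaves Bob with
\begin{equation}\label{eq:out}
N_\pm\sqrt q\,\frac{\beta^n}{\sqrt{n!}}\big(\mu\ket\alpha\pm(-1)^n\nu\ket{{-}\alpha}\big).
\end{equation}
The result $(0,n)$ gives the same state after a $\pi$ phase shift. As in \cite{Branczyk2008}, a known relative sign (a $Z$ correction) is recorded in the Pauli frame and counted as a success.

The only failure is the result $(0,0)$, which has probability
\begin{equation}\label{eq:fail}
P^{\pm}_{00}=q\,|\mu+\nu|^2\,\frac{1\pm q}{1\pm q^2}.
\end{equation}
Normalisation implies $|\mu+\nu|^2\le2/(1+q)$, so that $P^-_{00}\le2q/(1+q)^2<1/2$. Summing the squared norms in (\ref{eq:out}) shows that the results which need no $Z$ correction have total probability
\begin{equation}\label{eq:id}
P^-_{\rm id}=\frac12,\qquad P^+_{\rm id}=\frac{(1-q)^2}{2(1+q^2)}.
\end{equation}

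\section{Approximating cat states}\label{sec:approx}

We describe a state by its stellar function $\psi(z)=\bra0e^{z\hat a}\ket\psi$ \cite{Chabaud2020}. A coherent state $\ket x$ has $\psi(z)=e^{-|x|^2/2}e^{xz}$. The odd cat and the squeezed single photon have
\begin{equation}\label{eq:stellar}
\frac{\sinh\beta z}{\sqrt{\sinh\beta^2}}
\qquad\text{and}\qquad
\frac{z\,e^{\lambda z^2/2}}{(\cosh r)^{3/2}},
\end{equation}
where $\lambda=\tanh r$. The squeezed photon reproduces the zero of the cat at the origin and misses all the others.

Gaussian operations and finitely many photons, whether injected or detected, always give a polynomial times a Gaussian. They therefore cannot prepare a cat state exactly \cite{Chabaud2020,Hahn2024}. This does not yet rule out exact teleportation by some other circuit. We now give two arguments that do, and that show what an exact scheme must contain.

\subsection{Finitely many detected photons}\label{sec:nogo1}

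Suppose that Alice and Bob share a normalisable state of finitely many modes, ancillas included, whose stellar function $R(u)$ is a polynomial times a Gaussian. Write the quadratic part of its exponent as $u^TMu/2$. Normalisability requires $\|M\|<1$. Each party may apply finitely many Gaussian unitaries, photon counts and homodyne measurements, with classical communication and feed-forward. Discarded modes can be treated as counted. We show that no measurement record teleports all coherent state qubits exactly.

Fix a record. Let $z$ and $z'$ be the stellar variables of the input and output, and put $e=(z',z)^T$. The local operations have a kernel $L(e,u)$ which is a polynomial times a Gaussian, with quadratic part given by a symmetric matrix $\Lambda$. The overlap of a displaced Gaussian state with Fock, coherent and quadrature eigenstates is bounded uniformly in the displacements. Hence $|L|\le{\rm const}\times e^{(|e|^2+|u|^2)/2}$, and so $\|\Lambda\|\le1$. The block $\Lambda_{ee}$ is diagonal, because $z$ and $z'$ belong to different parties.

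The kernel from input to output is proportional to $\int L(e,\bar u)R(u)e^{-|u|^2}d^2u$. By Gaussian integration it is again a polynomial times a Gaussian, with matrix
\begin{equation}
\Lambda'=\Lambda_{ee}+\Lambda_{eu}M(1-\Lambda_{uu}M)^{-1}\Lambda_{ue}.
\end{equation}
Exact teleportation, even up to $Z$, requires this kernel to be a non-zero multiple of $e^{\pm\alpha z'}$ at $z=\pm\alpha$. This forces $\Lambda'_{12}=1$.

Now take $e=(0,1)^T$ and $v=(1-\Lambda_{uu}M)^{-1}\Lambda_{ue}e$. Then $\Lambda$ maps $(e,Mv)$ to $(\Lambda'e,v)$, so
\begin{equation}
|\Lambda'_{12}|^2+|v|^2\le1+|Mv|^2 .
\end{equation}
If $\Lambda'_{12}=1$, then $v=0$ because $\|M\|<1$. But then $\Lambda'e=\Lambda_{ee}e$ and $\Lambda'_{12}=0$, a contradiction. This covers teleportation with any of the approximate resources listed in section \ref{sec:intro}.

\subsection{A squeezed single photon alone}\label{sec:nogo2}

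Next allow arbitrary detectors and feed-forward, but let $\ket\psi=\hat S_r\ket1$ with $r>0$ be the only nonclassical resource. Bob's output is formed from this mode and laser light by passive optics.

Take the input $\ket\alpha$. Each record defines a Kraus operator $\hat K$ from the resource mode to the output. Passivity gives $\hat a\hat K=\hat K(\tau\hat a+\gamma)$, where $\tau$ and $\gamma$ are fixed by the record and do not depend on the input. If $\tau=0$, the output is $\ket\gamma$ for every input. A record which teleports exactly therefore has $\tau\ne0$ and $\hat K\ket\psi\propto\ket\alpha$, so that
\begin{equation}
\hat Ke^{\pm is\hat a}\ket\psi=e^{\pm is(\alpha-\gamma)/\tau}\hat K\ket\psi
\end{equation}
for real $s$. The two prefactors are reciprocal, so the mean of their squared moduli is at least one. Summing over these records bounds their total probability by
\begin{align}
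P&\le\tfrac12\sum_\pm\big\|e^{\pm is\hat a}\ket\psi\big\|^2\nonumber\\
&=(1+s^2e^{-2r})\,e^{-s^2(1-e^{-2r})/2}.
\end{align}
Here we used $e^{\mp is\hat a^\dagger}e^{\pm is\hat a}=e^{-s^2/2}e^{\mp\sqrt2s\hat p}$, with $\hat p=(\hat a-\hat a^\dagger)/i\sqrt2$, and $\bra1e^{k\hat p}\ket1=(1+k^2/2)e^{k^2/4}$. Letting $s\to\infty$ gives $P=0$.

An exact passive scheme thus needs infinitely many clicks and a second nonclassical mode. We will see that an arbitrarily weak squeezed vacuum is enough for the latter.

\section{Squeezed single photon as an exact resource}\label{sec:res}

\subsection{Inserting zeros by photon counting}\label{sec:filter}

We use the continuous counting model of \cite{Takeoka2005}. A stored mode leaks out through a sequence of weak beamsplitters, and $t\in[0,1]$ denotes the fraction that has leaked. A local oscillator displaces the leaked field by $-\zeta$ before it reaches a counter.

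If the mode starts in $\ket x$, it remains in the coherent state $\ket{\sqrt{1-t}\,x}$ and clicks occur at the rate $|x-\zeta|^2$. A click multiplies the amplitude by $(x-\zeta)\sqrt{dt}$. An interval of length $\ell$ without a click multiplies it by
\begin{equation}\label{eq:dark}
\exp\big[\ell\,\bar\zeta x-\ell\,(|x|^2+|\zeta|^2)/2\big].
\end{equation}

Choose non-zero numbers $\zeta_1,\zeta_2,\dots$ with
\begin{equation}
\sigma=\sum_j|\zeta_j|^{-2}<\infty .
\end{equation}
Hold $\zeta=\zeta_1$ until the first click, then $\zeta=\zeta_2$ until the second, and so on. We call this procedure the \emph{filter}. It fails if the mode runs out before the list does. The waiting times shrink so quickly that an infinite list can be completed, as we now show.

Write the $j$th waiting time as $E_j/|\zeta_j|^2$. By (\ref{eq:dark}), the probability element for the first $N$ clicks is $\|\hat K_N\ket\psi\|^2\prod_{j\le N}e^{-E_j}dE_j$ on the region $T_N<1$. The conditional state is proportional to $\hat K_N\ket\psi$, where
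\begin{align}
\hat K_N&=(1-T_N)^{\hat a^\dagger\hat a/2}\,e^{W_N\hat a}f_N(\hat a),\label{eq:KN}\\
f_N(x)&=\prod_{j\le N}(1-x/\zeta_j)\,e^{x/\zeta_j},\\
T_N&=\sum_{j\le N}\frac{E_j}{|\zeta_j|^2},\qquad W_N=\sum_{j\le N}\frac{E_j-1}{\zeta_j}.\label{eq:TW}
\end{align}
The clicks supply the factors of a Weierstrass product, and the intervals between them supply its convergence factors.

Let $\Ex$ denote the average over independent exponential variables $E_j$ of unit mean, which we call the reference measure. Since $\sigma<\infty$, $f_N$ converges to an entire function $f$. Also $\Ex T_N\le\sigma$, and $W_N$ is a martingale with $\Ex|W_N|^2\le\sigma$. Both therefore converge almost surely, to limits $T$ and $W$, and $T$ has a continuous distribution. For every $x$, almost surely on $T<1$, the vector $\hat K_N\ket x$ converges to $\hat K\ket x$, where
\begin{equation}\label{eq:K}
\hat K=(1-T)^{\hat a^\dagger\hat a/2}\,e^{W\hat a}f(\hat a).
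\end{equation}

We must check that probabilities converge too. Let $V_N$ map $\ket\psi$ to the random vector $1_{T_N<1}\hat K_N\ket\psi$. This is a contraction in the norm $(\Ex\|\cdot\|^2)^{1/2}$, because probabilities sum to at most one. For real $|u|\le1/2$ we have $\Ex e^{u(E_j-1)}=e^{-u}/(1-u)\le e^{u^2}$. Hence
\begin{equation}
\Ex|e^{W_Nx}|^4\le e^{16\sigma|x|^2}\quad\text{for }|x|\le\tfrac18\min_j|\zeta_j| .
\end{equation}
For these $x$, uniform integrability shows that $V_N\ket x$ converges in mean square. Such coherent states span a dense subspace, so the contractions $V_N$ converge on every state, including states entangled with other modes.

The filter is therefore a well-defined measurement, with Kraus operators (\ref{eq:K}) relative to the reference measure on $T<1$. Every state used below is an absolutely convergent superposition of coherent states, so we may apply $\hat K$ term by term.

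The event $T\le1/2$ always has positive reference probability. For large $J$, Markov's inequality shows that the terms with $j>J$ sum to less than $1/4$ with probability at least $1/2$. Independently, the first $J$ terms sum to less than $1/4$ with positive probability.

Our main choice of list is $\zeta=\pm i\pi/\kappa,\pm2i\pi/\kappa,\dots$, with $\kappa>0$. Euler's product then gives
\begin{equation}\label{eq:sinh}
f(x)=\frac{\sinh\kappa x}{\kappa x},
\end{equation}
and $W=iB$ with $B$ real. Both $T$ and $B$ are known from the click times.

\subsection{Preparing the cat state}\label{sec:prep}

The preparation has three steps. In the first, we send the squeezed single photon through the filter (\ref{eq:sinh}), and continue if $T\le1/2$. From (\ref{eq:stellar}), $\hat S_r\ket1=\int w(x)\ket x\,dx$ over real $x$, with
\begin{equation}\label{eq:w}
w(x)=\frac{x\,e^{-(1-\lambda)x^2/2\lambda}}{\sqrt{2\pi\sinh^3r}}.
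\end{equation}
The factor $x$ cancels the denominator of (\ref{eq:sinh}). A Gaussian integral gives the stellar function of the filtered state,
\begin{equation}\label{eq:filtered}
e^{\lambda(iB+\sqrt{1-T}z)^2/2}\sinh\!\big[\lambda\kappa(iB+\sqrt{1-T}\,z)\big].
\end{equation}
This is exactly a superposition of two squeezed coherent states.

In the second step we remove the squeezing. Put $\xi=\lambda(1-T)$. The two terms of (\ref{eq:filtered}) have the form $e^{\xi z^2/2+bz}$, with $b=\lambda\sqrt{1-T}(\pm\kappa+iB)$, and they have equal norms. Each is annihilated by $\hat a-\xi\hat a^\dagger-b$. Solving this equation in the momentum representation shows that the filtered state has the wavefunction
\begin{equation}
\Psi(p)\propto e^{-G(p-\bar p)^2/2}\big(e^{-i\sqrt2Dp}+e^{i\theta_0}e^{i\sqrt2Dp}\big),
\end{equation}
where $\bar p$ and $\theta_0$ are known real numbers and
\begin{equation}
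G=\frac{1+\xi}{1-\xi},\qquad D=\frac{\kappa\sqrt{\lambda\xi}}{1-\xi}.
\end{equation}

The squeezed vacuum has $\Phi(p)\propto e^{-gp^2/2}$, with $g=(1-\lambda')/(1+\lambda')$ and $\lambda'=\tanh r'$. As in measurement-induced squeezing \cite{Filip2005}, we mix the two modes on a beamsplitter of angle $\chi$ and measure $\hat p$ on one output. The result $p_0$ leaves the wavefunction
\begin{equation}
\Psi(p\cos\chi+p_0\sin\chi)\,\Phi(p_0\cos\chi-p\sin\chi).
\end{equation}
Since $g<1<G$, we can choose $\chi$ so that $G\cos^2\chi+g\sin^2\chi=1$. Explicitly, $\cos^2\chi=\lambda'(1-\xi)/(\xi+\lambda')$.

The envelope now has exactly the vacuum width, whatever the value of $p_0$. After a displacement which centres it, the state is proportional to $\ket{\beta'}+e^{i\theta}\ket{{-}\beta'}$, where $\theta$ is known and
\begin{equation}\label{eq:betap}
\beta'^2=D^2\cos^2\chi=\frac{\lambda\lambda'\kappa^2\xi}{(1-\xi)(\xi+\lambda')}.
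\end{equation}
Since $\xi\ge\lambda/2$, a large enough $\kappa$ ensures that $\Delta=\beta'^2-\beta^2$ is positive.

In the third step we correct the phase and the amplitude. We leak a fraction $\Delta/\beta'^2$ of this new mode into the counter, which reduces its amplitude to exactly $\beta$. During the leak we use one displaced subtraction as a phase gate, following \cite{Marek2010}.

Let $\tilde\theta\in[-\pi/2,\pi/2]$ be the current relative phase modulo $\pi$, and set
\begin{equation}
\zeta=-iy,\qquad y=\beta'\tan(\tilde\theta/2).
\end{equation}
While there is no click, (\ref{eq:dark}) gives the known drift $d\tilde\theta/dt=-2\beta'y$, which only reduces $|\tilde\theta|$. A click multiplies the relative amplitude of the two components by
\begin{equation}
\frac{-\beta'+iy}{\beta'+iy}=-e^{-i\tilde\theta}.
\end{equation}
Whenever the first click arrives, it therefore sets the relative phase to $0$ or $\pi$. From then on $y=0$, and each further click flips the sign.

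If there is at least one click, the output is an exact cat state of amplitude $\beta$ and known parity. Records with one click and with two clicks both have positive probability, and so do both parities. This proves that exact teleportation is possible for all $\alpha,r,r'>0$.

\subsection{Probability of success}\label{sec:prob}

We now bound the probabilities $p_\pm$ of obtaining the even and odd cats, beginning with the third step.

Each record of that step maps $\ket{{\pm}\beta'}$ to $k_\pm\ket{{\pm}\beta}$, with $|k_+|=|k_-|$. Let $Q$ be the probability measure on records with density $|k_+|^2$, and let $\Theta$ be the final relative phase. The click rate under $Q$ is at least $\beta'^2$, so $Q(\text{no click})\le e^{-\Delta}$.

Summed over records, the measurement preserves the overlap of $\ket{\beta'}$ and $\ket{{-}\beta'}$. The $Q$-average of $e^{i\Theta}$ therefore has modulus $e^{-2\Delta}$. After a click $\cos\Theta=\pm1$, so each parity is obtained with $Q$-probability at least $(1-e^{-2\Delta})/2-e^{-\Delta}$.

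The actual probability of a record is its $Q$-probability times $(1+q^2\cos\Theta)/(1+e^{-2\beta'^2}\cos\theta)$. The third step thus gives parity $\pm$ with probability at least
\begin{equation}\label{eq:third}
\frac{1\pm q^2}{2}\,\frac{1-2e^{-\Delta}-e^{-2\Delta}}{1+e^{-2\Delta}}\ge\frac{1\pm q^2}{2}\,(1-3e^{-\Delta}).
\end{equation}

Next we bound the probability $\Pr(T>t)$ that the filter is unfinished at a time $t\le1/2$. Let $\hat\Pi$ be the POVM element for this event, and put $u(x)=\bra x\hat\Pi\ket x$. For a real coherent input, the waiting times are independent exponentials with rates $x^2+|\zeta_j|^2$. The mean of $e^{x^2T}$ is then $\prod_j(1+x^2/|\zeta_j|^2)=f(x)^2$, so
\begin{equation}
u(x)\le\min\{1,\;e^{-tx^2}f(x)^2\}.
\end{equation}
Using the first bound for $|x|\le2\kappa/t$ and the second elsewhere gives
\begin{align}
\int x^2u(x)\,dx&\le\frac{16\kappa^3}{3t^3}+\frac1{2\kappa^2}\int_{2\kappa/t}^\infty e^{2\kappa x-tx^2}dx\nonumber\\
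&\le\frac{16\kappa^3}{3t^3}+\frac1{4\kappa^3}.
\end{align}

The event depends only on the light that has leaked by time $t$. The Cauchy--Schwarz inequality on that light, together with the overlap of the unleaked parts, gives
\begin{equation}
|\bra x\hat\Pi\ket{x'}|\le\sqrt{u(x)u(x')}\,e^{-(1-t)(x-x')^2/2}.
\end{equation}
We insert the expansion (\ref{eq:w}) and bound the product $|w(x)|\sqrt{u(x)}\,|w(x')|\sqrt{u(x')}$ by the mean of the two squares. For $\kappa\ge1$ the result is
\begin{equation}\label{eq:tail}
\Pr(T>t)\le\sqrt{\frac{2\pi}{1-t}}\int w^2u\,dx\le4\Big(\frac{\kappa}{t\sinh r}\Big)^3 .
\end{equation}

To combine the two estimates, choose $\kappa^2=16(1+\beta^2)/\lambda'$ and write $S=\sinh r$. We may assume $S\ge1$, since otherwise (\ref{eq:main}) is trivial for $C\ge1$. For $T\le1/2$ we then have $\lambda\xi\ge1/4$ and $\xi+\lambda'\le2$. Since $1-\lambda\le1/(2S^2)$, we also have
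\begin{equation}
1-\xi\le Y\le1,\qquad Y=T+\frac1{2S^2}.
\end{equation}
Equation (\ref{eq:betap}) gives $\beta'^2\ge2(1+\beta^2)/Y$, and hence $\Delta\ge2/Y$. Because $\Delta^4e^{-\Delta}\le(4/e)^4<16/3$,
\begin{equation}
3e^{-\Delta}\le Y^4\le8T^4+\frac1{2S^8}.
\end{equation}
By (\ref{eq:tail}), the mean of $T^4\,1_{T\le1/2}$ is at most $\int_0^{1/2}4t^3\Pr(T>t)\,dt\le8(\kappa/S)^3$, and $\Pr(T>1/2)\le32(\kappa/S)^3$. Averaging (\ref{eq:third}) over $T$ now gives
\begin{equation}\label{eq:ppm}
p_\pm\ge\frac{1\pm q^2}{2}\,(1-\epsilon),\qquad\epsilon=100\,(\kappa/S)^3 .
\end{equation}
Adding the two parities proves equation (\ref{eq:main}) with $C=6400$. We have not tried to make this constant small.

We can now feed the cat into the teleporter of section \ref{sec:tele}. By (\ref{eq:fail}), (\ref{eq:id}) and (\ref{eq:ppm}), a single attempt, preparation included, has
\begin{equation}\label{eq:result}
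F=1,\qquad P_{\rm succ}\ge(1-\epsilon)\tanh\alpha^2
\end{equation}
for every input. With probability at least $(1-\epsilon)(1-q)/2$ it succeeds with no $Z$ correction. Alternatively, since the preparation does not involve the input, we can repeat it until an odd cat appears. The teleporter then has exactly the ideal performance, with $F=1$ and $P_{\rm succ}>1/2$ at every amplitude.

The scaling $e^{2r}\propto\alpha^2$ cannot be improved with passive optics. Consider $\sum_k(\langle\hat a_k^\dagger\hat a_k\rangle-|\langle\hat a_k\rangle|^2)$, a quantity familiar from the resource theory of nonclassicality \cite{Yadin2018,Kwon2019}. It is unchanged by beamsplitters and displacements, and it cannot grow when modes are discarded or handed to Alice. It is concave in the state, so conditioning on measurements of other modes cannot increase it on average. An output cat of amplitude $\alpha$ has a value of at least $\alpha^2\tanh\alpha^2$. Any exact passive teleporter with our two resource states therefore obeys
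\begin{equation}
P_{\rm succ}\,\alpha^2\tanh\alpha^2\le1+3\sinh^2r+\sinh^2r'
\end{equation}
on cat state inputs.

\section{Proposed Experiments}\label{sec:exp}

Equation (\ref{eq:main}) becomes useful only at very strong squeezing. Here we give a heralded version for moderate squeezing. It needs one counter to prepare the cat and no homodyne measurement, and its success probability can be found exactly.

\subsection{Teleportation}\label{sec:teleexp}

We now squeeze the single photon with a two-mode squeezer. Equivalently, we subtract one photon from the idler of a two-mode squeezed vacuum. The stellar function is
\begin{equation}\label{eq:twomode}
(1-\lambda^2)\,z\,e^{\lambda uz},
\end{equation}
where $z$ refers to the signal and $u$ to the idler.

We filter the idler and then leak the rest of it with $\zeta$ fixed by $(1-T)\bar\zeta=-W$. We accept the run if there is no further click. By (\ref{eq:dark}) and (\ref{eq:K}), this applies $e^{-|W|^2/2(1-T)}\bra0f(\hat a)$ to the idler. The signal is left in the state $zf(\lambda z)$, whatever the click times were.

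For the filter (\ref{eq:sinh}) with $\kappa=\beta/\lambda$, this is exactly the odd cat. The probability of obtaining it is
\begin{align}
P&=\Gamma\,(1-\lambda^2)^2\,\frac{\sinh\beta^2}{\beta^2},\label{eq:P}\\
\Gamma&=\Ex\big[e^{-|W|^2/(1-T)}\,1_{T<1}\big].\label{eq:Gamma}
\end{align}

To evaluate $\Gamma$, let $T_*$ and $B_*$ be the variables $T$ and $B$ for $\kappa=1$. By scaling, $\Gamma=h(\kappa^{-2})$, where $h(t)=\Ex[e^{-B_*^2/(t-T_*)}1_{T_*<t}]$. For $s>0$ and real $k$, put $\rho=\sqrt{s+k^2}$. Equation (\ref{eq:TW}) and Euler's product give
\begin{align}
\Ex\,e^{-sT_*+2ikB_*}&=\prod_{j\ge1}\frac{(\pi j)^4}{(\pi^2j^2+s)^2+4k^2\pi^2j^2}\nonumber\\
&=\frac{s}{\sinh(\rho+k)\sinh(\rho-k)}.
\end{align}
We take the Laplace transform of $h$, using $e^{-B^2/\ell}=\sqrt{\ell/\pi}\int e^{-\ell k^2+2ikB}dk$ and then substituting $k=\sqrt s\sinh v$:
\begin{align}
\int_0^\infty e^{-st}h(t)\,dt&=\int\frac{dk}{2\rho^3}\,\Ex\,e^{-sT_*+2ikB_*}\nonumber\\
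&=\frac12\int\frac{{\rm sech}^2v\;dv}{\sinh(\sqrt s\,e^v)\sinh(\sqrt s\,e^{-v})}\nonumber\\
&=2\sum_{m,n}\int e^{-A_{mn}\sqrt s}\,{\rm sech}^2v\;dv .
\end{align}
Here $m$ and $n$ run over the odd positive integers and $A_{mn}=me^v+ne^{-v}$.

The function $e^{-A\sqrt s}$ is the Laplace transform of $Ae^{-A^2/4t}/(2\sqrt\pi\,t^{3/2})$. All terms are positive, so we may invert them one at a time:
\begin{equation}
\Gamma=\frac{\kappa^3}{\sqrt\pi}\sum_{m,n}\int A_{mn}\,e^{-\kappa^2A_{mn}^2/4}\,{\rm sech}^2v\;dv .
\end{equation}
Keeping only $m=n=1$, and using $\int e^{-\kappa^2\cosh^2v}\,{\rm sech}\,v\,dv=\pi\,{\rm erfc}\,\kappa$, we obtain
\begin{equation}\label{eq:Plow}
P\ge2\sqrt\pi\,\kappa^3\,{\rm erfc}(\kappa)\Big(1-\frac{\beta^2}{\kappa^2}\Big)^2\frac{\sinh\beta^2}{\beta^2}.
\end{equation}

At $\beta=1.2$, the edge of the high-fidelity range in \cite{Branczyk2008}, the choice $\kappa=1.8$ requires $7.0$~dB of squeezing and gives $P>0.09$. At $\alpha=2$, where the qubit basis is practically orthogonal, $\kappa=3.2$ requires $12.1$~dB and gives $P>0.006$. These are probabilities per squeezed photon. For large $\beta$, the choice $\kappa^2=\beta^2+2$ makes the bound asymptotic to $4e^{-2}/\beta^4$.

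The two schemes complement each other. For $\beta^2\le1/2$, equation (\ref{eq:Plow}) with $\kappa^2=2$ gives $P>0.456\times(3/4)^2>1/4$. For $\beta^2\ge1/2$, equation (\ref{eq:ppm}) with $\epsilon\le1/5$ gives $p_->1/4$. With suitable finite squeezing, an exact odd cat therefore costs fewer than four squeezed single photons on average, at every amplitude.

\subsection{Entanglement Swapping}

With an odd cat resource and odd $n$, the map (\ref{eq:out}) is a multiple of the identity on the qubit space. It therefore preserves entanglement with any other system. A second exact odd cat, split on a balanced beamsplitter, gives the Bell pair $\ket{\alpha,\alpha}-\ket{{-}\alpha,{-}\alpha}$. Teleporting one half of this pair realises the swapping experiment of \cite{Branczyk2008} with unit fidelity for all $\alpha$. Given the two cats, it succeeds without a $Z$ correction with probability $1/2$.

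The teleporter can also be tested directly, because the same source prepares any input qubit. Let $\phi(z)=\mu e^{\alpha z}+\nu e^{-\alpha z}$ with $\mu+\nu\ne0$, the remaining case being the odd cat. Since $\phi$ has exponential type, Hadamard's theorem gives $\phi(x/\lambda)=\phi(0)e^{bx}f(x)$, where $f$ is a product of the kind in section \ref{sec:filter} with $\sigma<\infty$. We filter the idler of a two-mode squeezed vacuum $e^{\lambda uz}$ with the zeros of $f$, and finish with $(1-T)\bar\zeta=b-W$. With positive probability there is no further click, and the signal is then exactly $\phi$.

\section{Error Analysis}\label{sec:error}

So far we have assumed infinitely many clicks and perfect counters. We now relax each assumption for the experiment of section \ref{sec:teleexp}.

\subsection{Finitely many clicks}

We replace the Euler product by the Taylor polynomial
\begin{equation}
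g_N(x)=\sum_{k=0}^N\frac{(\kappa x)^{2k}}{(2k+1)!},
\end{equation}
and use its $2N$ zeros as the list. They come in pairs $\pm\zeta$, so the convergence factors cancel and the filter function is $g_N$. The local oscillator now takes only $2N$ values during the filter.

The output $zg_N(\lambda z)$ is the odd cat truncated at $2N+1$ photons. Since $(m+2N+2)!\ge m!\,(2N+3)!$ for $m\ge1$, its infidelity with the cat is
\begin{equation}\label{eq:delta}
\delta_N=\frac1{\sinh\beta^2}\sum_{k>N}\frac{\beta^{4k+2}}{(2k+1)!}\le\frac{\beta^{4N+4}}{(2N+3)!}.
\end{equation}

This error carries over to teleportation and swapping. We accept the odd results, as in \cite{Branczyk2008}. Their probability differs from $1/2$ by at most the trace distance $\sqrt{\delta_N}$ between the resource and the cat. The component of the resource along the cat contributes no amplitude orthogonal to the desired output, and the remainder has squared norm $\delta_N$. For $\delta_N<1/4$ and every input, entangled or not, the fidelity averaged over accepted results thus satisfies
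\begin{equation}\label{eq:F}
1-F\le\frac{\delta_N}{1/2-\sqrt{\delta_N}}.
\end{equation}
At $\beta=1.2$, ten clicks give $1-F<3\times10^{-8}$. At $\alpha=2$, thirty clicks give $1-F<2\times10^{-8}$.

This accuracy does not cost a vanishing success probability. The preparation probability is $P_N=P\,(1-\delta_N)\Gamma_N/\Gamma$, where $\Gamma_N$ is (\ref{eq:Gamma}) for the zeros of $g_N$. We show that $\Gamma_N\to\Gamma$.

Since $g_N(0)=1$ and $|g_N(x)|\le e^{\kappa|x|}$, Jensen's formula allows at most $e\kappa R$ zeros in $|x|\le R$. Integration by parts gives
\begin{equation}
\sum_{|\zeta_j|>R}|\zeta_j|^{-2}\le\frac{2e\kappa}{R},
\end{equation}
uniformly in $N$. By (\ref{eq:TW}), the same quantity bounds the mean contribution of these zeros to $T$ and their mean square contribution to $W$. For almost every $R$, Hurwitz's theorem shows that the zeros inside $|x|<R$ converge to those of (\ref{eq:sinh}). Hence $(T,W)$ converges in distribution. The function averaged in (\ref{eq:Gamma}) is bounded, and is continuous except on the null set $T=1$. It follows that $\Gamma_N\to\Gamma$ and $P_N\to P$.

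At fixed amplitude and squeezing, an infidelity $\delta$ is therefore reached with $O(\ln(1/\delta)/\ln\ln(1/\delta))$ clicks, and with a probability bounded below independently of $\delta$.

\subsection{Inefficient detection}

Suppose that the counter in the filter has efficiency $\eta$. After rescaling the local oscillator, this is equivalent to loss on the idler. In (\ref{eq:twomode}) we replace $u$ by $\sqrt\eta\,u+\sqrt{1-\eta}\,u'$, where the mode $u'$ is unobserved. Choosing $\kappa=\beta/(\sqrt\eta\lambda)$ and tracing over $u'$ gives the state
\begin{equation}
\hat\rho\propto\sum_{k\ge0}\frac{\omega^k}{k!}\,\hat a^{\dagger k}\ket{\text{odd cat}}\bra{\text{odd cat}}\hat a^k ,
\end{equation}
where $\omega=(1-\eta)\lambda^2$.

The trace of the right-hand side is the mean of $(1-\omega)^{-\hat a^\dagger\hat a-1}$ in the cat state. The exact cat, $k=0$, therefore has weight
\begin{equation}
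\frac{(1-\omega)\sinh\beta^2}{\sinh[\beta^2/(1-\omega)]}=1-\omega(1+\beta^2\coth\beta^2)+O(\omega^2).
\end{equation}
For any $\eta>0$ this tends to one as the squeezing is reduced. An inefficient filter can thus be compensated at the expense of the rate.

The same is not true of Alice's counters. If they have efficiency $\eta'$, the undetected light is in the state $\ket{{\pm}\sqrt{1-\eta'}\beta}$, and the coherence between the two terms of (\ref{eq:out}) is multiplied by $e^{-2(1-\eta')\beta^2}$. This sensitivity belongs to the teleporter itself, as observed in \cite{Branczyk2008}, and an exact resource does not remove it.

\section{Discussion}\label{sec:disc}

A squeezed single photon, used directly, is a good teleportation resource only at small amplitudes. We have shown that photon counting with feedback, helped by one squeezed vacuum, turns it into an exact resource at every amplitude. The conversion has positive probability for any non-zero squeezing, and becomes nearly deterministic once $e^{2r}$ is large compared with $1+\alpha^2$. Schemes with finitely many detected photons cannot be exact, and neither can passive schemes with the squeezed photon alone. Since the output is a true cat state, it also serves for the other CSQC gates \cite{Ralph2003,Lund2008}.

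The main practical cost is fast feedback on a stored mode with very low loss. We have assumed instantaneous switching and lossless storage, and have not modelled dark counts or mode mismatch with the local oscillator. If a fidelity near $0.99$ is enough, existing schemes are simpler and can be faster. The advantage of the filter is that further accuracy requires only more laser light and more clicks, while the squeezing stays fixed and the success probability stays finite. We have not determined the best success probability at a given squeezing.

\end{document}
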